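\documentclass{amsart}

\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}

\def\1{\mathbf{1}}
\def\H{\mathcal{H}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\Z{\mathbb{Z}}
\def\Col{\mathrm{Col}}
\def\Row{\mathrm{Row}}

\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

\title{Asymmetric maximal ergodic theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_t$ be the ergodic averages of a completely positive Dunford-Schwartz map, or of a semigroup of such maps, on a semifinite von Neumann algebra $\M$. For $1<p<2$, the averages of $x\in L_p(\M)$ need not converge almost uniformly. We prove that one can always split $x=x_r+x_c$ so that
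$$M_t(x_r)=au_t,\qquad M_t(x_c)=v_tb,\qquad \|a\|_p+\|b\|_p\le c_p\|x\|_p$$
for some contractions $u_t,v_t\in\M$, and so that $M_t(x_c)$ and $M_t(x_r^*)$ converge almost uniformly. In fact, almost uniform convergence holds on the whole column Hardy space. The same is true for Stein's maximal function of a symmetric semigroup. More generally, the splitting exists for every family of averages which imitates a filtration in $L_2$. This covers the martingale decomposition of Hong, Junge and Parcet, as well as ball averages for actions of groups of polynomial growth. The proof rests on an algebraic atomic decomposition for resolvents and uses no dilation.
\end{abstract}

\maketitle

\section*{{\bf Introduction}}

The noncommutative individual ergodic theorem changes its nature at $p=2$. By the work of Yeadon \cite{Ye} and Junge/Xu \cite{JX}, ergodic averages of elements of $L_p$ converge bilaterally almost uniformly for $1\le p<\infty$. That is, they converge in operator norm after multiplication on both sides by a projection whose complement has small trace. For $p\ge2$ it suffices to multiply on the right, which is almost uniform convergence in the proper sense. Hong and Ricard showed that this fails for $1\le p<2$ \cite{HR}. The later ergodic theorems for group actions or polynomial sequences, such as \cite{HLW,HLRW}, are bilateral as well below $L_2$.

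For martingales, one-sided maximal inequalities also fail when $p<2$ \cite{DJ}, but Hong, Junge and Parcet found a substitute, first in discrete time \cite{HJP1} and then for continuous filtrations \cite{HJP2}. A one-sided inequality of weak type holds on the column Hardy space. Moreover, every $L_p$ martingale with $1<p<2$ is the sum of two martingales, one with a row maximal function in $L_p$ and the other with a column maximal function in $L_p$. Maximal ergodic theory is named in \cite{HJP2} as a hoped-for application. However, the proofs there depend on the module property $\E_t(ab)=\E_t(a)b$, which ergodic averages lack. The usual transference arguments are not available either, since for $p<2$ the one-sided maximal functionals are only quasi-norms and cannot be averaged. In this paper we prove the ergodic theorems by a direct method.

Let $(\M,\tau)$ be a von Neumann algebra with a normal semifinite faithful trace. By a \emph{Dunford-Schwartz map} we mean a normal completely positive map $T$ on $\M$ with $T(\1)\le\1$ and $\tau\circ T\le\tau$. It extends to a contraction on every $L_p=L_p(\M)$. We consider either a weak-$*$ continuous semigroup $T_s=e^{-sA}$ of such maps, or a single map $T$, in which case we set $A=1-T$ and $T_s=T^{\lfloor s\rfloor}$. Define
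$$M_t=\frac1t\int_0^tT_s\,ds,\qquad R_n=2^n(2^n+A)^{-1},\qquad \Delta_n=R_{n+1}-R_n.$$
In discrete time, $M_N$ is the usual Ces\`aro mean when $N$ is an integer. The column Hardy space $\H_p^c$ consists of those $x\in L_p$ for which
$$\|x\|_{\H_p^c}=\|x\|_p+\Big\|\Big(\sum_{n\in\Z}|\Delta_nx|^2\Big)^{\frac12}\Big\|_p<\infty,$$
and $\|x\|_{\H_p^r}=\|x^*\|_{\H_p^c}$. Remark \ref{gfunction} compares this with the usual $g$-function. We use the maximal quasi-norms of \cite{HJP1,HJP2}, namely
\begin{align*}
\|(x_t)\|_{L_p(\ell_\infty^c)}&=\inf\big\{\|b\|_p : x_t=v_tb \mbox{ with } \|v_t\|_\infty\le1 \mbox{ for all } t\big\},\\
\|(x_t)\|_{\Lambda_{p,\infty}(\ell_\infty^c)}&=\sup_{\lambda>0}\,\inf_e\big\{\lambda\,\tau(\1-e)^{\frac1p} : \|x_te\|_\infty\le\lambda \mbox{ for all } t\big\},
\end{align*}
where $e$ runs over the projections of $\M$. The row quasi-norms of $(x_t)$ are the column quasi-norms of $(x_t^*)$. Finally, $x_t\to x$ \emph{almost uniformly} if for each $\varepsilon>0$ there is a projection $e$ with $\tau(\1-e)<\varepsilon$ and $\|(x_t-x)e\|_\infty\to0$.

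\begin{TheoA}
Let $1<p<2$ and let $M_t$ be the ergodic averages of a Dunford-Schwartz map or semigroup. The following statements hold, with $c_p$ depending only on $p$.
\begin{itemize}
\item[i)] If $x\in\H_p^c$, then $M_t(x)$ converges almost uniformly as $t\to\infty$ and as $t\to0$, and
$$\big\|(M_t(x))_{t>0}\big\|_{\Lambda_{p,\infty}(\ell_\infty^c)}\le c_p\|x\|_{\H_p^c}.$$
\item[ii)] Every $x\in L_p$ splits as $x=x_r+x_c$ with $\|x_r\|_{\H_p^r}+\|x_c\|_{\H_p^c}\le c_p\|x\|_p$ and
$$\big\|(M_t(x_r))_{t>0}\big\|_{L_p(\ell_\infty^r)}+\big\|(M_t(x_c))_{t>0}\big\|_{L_p(\ell_\infty^c)}\le c_p\|x\|_p.$$
In particular, $M_t(x_c)$ and $M_t(x_r^*)$ converge almost uniformly.
\item[iii)] If the semigroup $T_t=e^{-tA}$ is self-adjoint on $L_2$, then both assertions hold with $T_t$ in place of $M_t$, for the same $x_r$ and $x_c$.
\end{itemize}
\end{TheoA}

The point of Theorem Aii is that the row and column terms are themselves the ergodic averages of fixed elements. For factorizations without this requirement, see \cite{CR}. We keep from \cite{HJP1} the idea of algebraic atoms, which turn a maximal function into a sequence of rows times one fixed column. There are two new ingredients. Lemma \ref{davis} produces atoms whose column lies in the range of the resolvents, by an explicit formula. Lemma \ref{atommax} shows that on such atoms the defect in the module property is again a row times a column.

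The method does not really need a semigroup. Call $(M_t)_{t>0}$ an \emph{averaging family} if all the maps
$$M_t\qquad\mbox{and}\qquad M_{s,t}=\frac{tM_t-sM_s}{t-s}\quad(0<s<t)$$
are Dunford-Schwartz. The model is $M_t=\frac1t\int_0^tU_s\,ds$, for Dunford-Schwartz maps $U_s$ which need not commute.

\begin{TheoB}
Let $1<p<2$ and $C,\gamma>0$.
\begin{itemize}
\item[i)] Let $(M_t)_{t>0}$ be an averaging family such that
$$\|M_sM_t-M_t\|_{2\to2}+\|M_tM_s-M_t\|_{2\to2}\le C(s/t)^\gamma\quad\mbox{for } s\le t.$$
Then every $x\in L_p$ splits as $x=x_r+x_c$ with
$$\big\|(M_t(x_r))_{t>0}\big\|_{L_p(\ell_\infty^r)}+\big\|(M_t(x_c))_{t>0}\big\|_{L_p(\ell_\infty^c)}\le c_{p,C,\gamma}\|x\|_p,$$
and $M_t(x_c)$, $M_t(x_r^*)$ converge almost uniformly as $t\to\infty$ and as $t\to0$.
\item[ii)] The same conclusions hold, as $n\to\pm\infty$, for any sequence $(\Phi_n)_{n\in\Z}$ of Dunford-Schwartz maps with $\|\Phi_j\Phi_k-\Phi_{\min(j,k)}\|_{2\to2}\le C2^{-\gamma|j-k|}$.
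\end{itemize}
\end{TheoB}

No maximal inequality is assumed in Theorem B. For conditional expectations it gives back the splitting of \cite{HJP1}. It also applies to ball averages in groups of polynomial growth, to suitable F\o lner sequences in any countable amenable group, and to summation methods for noncommutative Fourier series, see Section \ref{examples}. By \cite{HR}, neither term of the splitting can be omitted. We show in Section \ref{optimal} that complete positivity cannot be weakened to positivity, and that the splitting fails for two-parameter martingales. The endpoint $p=1$ of Theorem Ai, which is known for martingales, is not reached here.

\section{{\bf Proof of Theorem A}}

We first prove the theorem for the resolvents $R_n$ and then pass to $M_t$ and $T_t$ by a square function argument. Throughout, $1<p<2$ is fixed and $\delta$ denotes a positive constant which may change from line to line. Implicit constants never depend on the von Neumann algebra.

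\subsection{Resolvents and Stein inequalities}

Write $\Col_q=L_q(\M;\ell_2^c)$ and $\Row_q=L_q(\M;\ell_2^r)$ for any countable index set, so that
$$\|c\|_{\Col_q}=\Big\|\Big(\sum\nolimits_kc_k^*c_k\Big)^{\frac12}\Big\|_q,\qquad \|c\|_{\Row_q}=\Big\|\Big(\sum\nolimits_kc_kc_k^*\Big)^{\frac12}\Big\|_q.$$
We refer to \cite{PX} for duality and interpolation of these spaces, and for the boundedness of the triangular truncation on $L_q(\M\bar\otimes\mathcal B(\ell_2))$ when $1<q<\infty$. There are contractive inclusions $\Col_p\subset L_p(\ell_\infty^c)\subset\Lambda_{p,\infty}(\ell_\infty^c)$. If $X$ is one of the last two spaces and $x_t=\sum_{l\ge0}x_t^l$ in $L_p$ for each $t$, then
\begin{equation}\label{geom}
\|(x_t)\|_X\le c_{p,\delta}\,\sup_{l\ge0}\,2^{\delta l}\|(x_t^l)\|_X.
\end{equation}
For $L_p(\ell_\infty^c)$, use $|x_t|^2\lesssim\sum_l2^{\delta l}|x_t^l|^2$ and the $\frac p2$-triangle inequality. For the weak space, intersect the projections associated with $(x_t^l)$ at heights $c\lambda2^{-\delta l/2}$.

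A countable family $(\Psi_n)$ of positive maps will be called \emph{$r$-maximal} if for each $z\in L_r^+$ there is $a\in L_r^+$ with $\Psi_n(z)\le a$ for all $n$ and $\|a\|_r\lesssim\|z\|_r$. Pairing with $z$, we see that the trace adjoints $\Psi_n^\dag$ then satisfy
\begin{equation}\label{dualmax}
\Big\|\sum\nolimits_n\Psi_n^\dag(z_n)\Big\|_{r'}\lesssim\Big\|\sum\nolimits_nz_n\Big\|_{r'}\qquad(z_n\ge0).
\end{equation}
The family is of \emph{weak type $(1,1)$} if for $z\in L_1^+$ and $\lambda>0$ there is a projection $e$ with $e\Psi_n(z)e\le\lambda$ for all $n$ and $\tau(\1-e)\lesssim\|z\|_1/\lambda$. For $1<r<\infty$, it suffices to check these properties uniformly on finite subfamilies. Indeed, take a weak limit of the majorants, or $\chi_{[1/2,1]}(u)$ for a weak-$*$ limit $u$ of the projections, as in \cite{HJP2}.

For later use in Theorem B we do not assume that there is a generator. A \emph{resolvent} will be a family $(R^\lambda)_{\lambda>0}$ of Dunford-Schwartz maps such that $\lambda^{-1}R^\lambda$ satisfies the resolvent equation. Set
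$$R_n=R^{2^n},\qquad Q_n=1-R_n,\qquad \Delta_n=R_{n+1}-R_n,$$
and define $\H_p^c$ and $\H_p^r$ as in the Introduction. These maps commute and satisfy
\begin{equation}\label{res}
R_nQ_k=2^{n-k}R_kQ_n,\qquad \Delta_n=R_nQ_{n+1}.
\end{equation}
The adjoints $R_n^\dag$ and the amplifications $R_n\otimes id_{\mathcal B(\ell_2)}$ also come from resolvents, so everything below applies to them.

For $n<N$ and $\theta=2^{n-N}$, \eqref{res} gives $R_n=\theta\sum_{j\ge0}(1-\theta)^jR_N^{j+1}$. On positive elements this is at most twice a convex combination of the Ces\`aro means of $R_N$. These means are $r$-maximal for $1<r<\infty$ \cite[Theorem 4.1]{JX} and of weak type $(1,1)$ \cite{Ye}, with constants independent of $N$. Hence $(R_n)_{n\in\Z}$ has both properties. So do the maps $z\mapsto P_nzP_n$ for any increasing sequence of projections $P_n$. Indeed, they are dominated by the conditional expectations which keep the corner $P_n$ and the remaining diagonal blocks, and the noncommutative Doob inequalities \cite{Cu,Ju} apply.

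\begin{lemma}\label{stein}
The following inequalities hold.
\begin{itemize}
\item[i)] Let $(\Psi_n)$ be an $r$-maximal family of Dunford-Schwartz maps, $1<r<\infty$. For each $n$, let $\Psi_{n,i}$ be finitely many normal completely positive maps such that $\Psi_n-\sum_i\Psi_{n,i}$ is positive. Then, for $q=2r/(r+1)$,
$$\big\|(\Psi_{n,i}c_n)_{n,i}\big\|_{\Col_q}\lesssim\|c\|_{\Col_q}.$$
\item[ii)] For $1<q<\infty$ and any integers $n(j)$, we have $\|(R_{n(j)}c_j)_j\|_{\Col_q}\lesssim\|c\|_{\Col_q}$. The same holds in $\Row_q$.
\item[iii)] For $1<q<\infty$ and any monotone sequence $(\theta_k)_{k\in\Z}$ of positive contractions in $\M$, we have $\|(c_k\theta_k)_k\|_{\Col_q}\lesssim\|c\|_{\Col_q}$.
\end{itemize}
\end{lemma}

\dem The map $(y_i)_i\mapsto\sum_i\Psi_{n,i}^\dag y_i$ is a completely positive contraction, so the Kadison-Schwarz inequality gives
$$\Big|\sum\nolimits_i\Psi_{n,i}^\dag y_{n,i}\Big|^2\le\sum\nolimits_i\Psi_{n,i}^\dag|y_{n,i}|^2\le\Psi_n^\dag\Big(\sum\nolimits_i|y_{n,i}|^2\Big).$$
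Since $q'=2r'$, \eqref{dualmax} bounds the adjoint of the operator in i). Assertion ii) follows from i) if $q<2$, is trivial if $q=2$ and follows by duality if $q>2$. In iii), replacing $\theta_k$ by $\1-\theta_k$ if necessary, we may write $\theta_k=\theta_{-\infty}+\sum_{n\le k}h_n^2$, where $h=(h_n)$ is a contractive column of positive elements. The column $(c_k(\theta_k-\theta_{-\infty}))_k$ is the product of the triangular part of the matrix $ch^*$ with $h$. \fin

By \eqref{res}, each of $(R_n-1_{k<n})\Delta_k$ and $\Delta_n\Delta_k$ is a scalar of modulus at most $2^{-|n-k|}$ times a product of at most four $R$'s and $Q$'s. Applying Lemma \ref{stein}ii for each value of $n-k$ and summing, we obtain for $1<q<\infty$
\begin{equation}\label{almost}
\Big\|\Big(\sum_k(R_n-1_{k<n})\Delta_kc_k\Big)_n\Big\|_{\Col_q}+\Big\|\Big(\sum_k\Delta_n\Delta_kc_k\Big)_n\Big\|_{\Col_q}\lesssim\|c\|_{\Col_q}.
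\end{equation}

By the Abelian ergodic theorem for pseudo-resolvents \cite[Section VIII.4]{Yo}, $R_n$ converges strongly on $L_q$, $1<q<\infty$, to idempotents $R_{\pm\infty}$ as $n\to\pm\infty$. By \eqref{res}, $R_nR_{+\infty}=R_n$ and $R_nR_{-\infty}=R_{-\infty}$. Put $x^\circ=R_{+\infty}x-R_{-\infty}x$, so that $R_n(x-x^\circ)=R_{-\infty}x$ and $\Delta_nx^\circ=\Delta_nx$. We shall use the reproducing formula
\begin{equation}\label{calderon}
x^\circ=\sum_{k\in\Z}\Delta_kR_kG_k\Delta_kx,\qquad G_k=12\int_0^1(1+\theta Q_{k+1})^2\big(1+(1-\theta)R_k\big)\,d\theta.
\end{equation}
To prove it, let $F(u)=4u^3-3u^4$. We have
$$R_k+\theta\Delta_k=R_k(1+\theta Q_{k+1}),\qquad 1-R_k-\theta\Delta_k=Q_{k+1}\big(1+(1-\theta)R_k\big).$$
Hence $F(R_{k+1})-F(R_k)=\Delta_k\int_0^1F'(R_k+\theta\Delta_k)\,d\theta=\Delta_kR_kG_k\Delta_k$, and the series telescopes. Since $G_k$ is a fixed polynomial in $R_k$ and $R_{k+1}$, the map $c\mapsto(G_kc_k)$ is bounded on $\Col_q$ and on $\Row_q$.

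\subsection{Square functions and blocks}

We need only one half of the Littlewood-Paley inequalities. The proof follows Stein's classical argument for exponents below $2$ \cite{St}, with the monotonicity of the second derivative used by Ricard and Xu \cite{RX}.

\begin{lemma}\label{LP}
If $1<q\le2$, then $\|(\Delta_kx)_k\|_{\Row_q+\Col_q}\lesssim\|x\|_q$. If $2\le w<\infty$ and $c\in\Row_w\cap\Col_w$, then $\sum_k\Delta_kc_k$ converges in $L_w$ and its norm is $\lesssim\|c\|_{\Row_w\cap\Col_w}$.
\end{lemma}

\dem The second assertion is the dual of the first one for $R^\dag$. In the first one we may assume that $x\in L_1\cap\M$ is positive. Let $x_k=R_kx$ and $d_k=\Delta_kx$. By \eqref{res}, $x_k+d_k=x_{k+1}$ and $x_k-d_k=R_kx_{k+1}$. Both are positive, and
\begin{equation}\label{convex}
\tfrac12\|x_k+d_k\|_q^q+\tfrac12\|x_k-d_k\|_q^q-\|x_k\|_q^q\le\|x_{k+1}\|_q^q-\|x_k\|_q^q.
\end{equation}
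The right hand sides add up to at most $\|x\|_q^q$. For $q=2$ the left hand side is $\|d_k\|_2^2$ and we are done.

Let $q<2$ and choose $a$ with $2x_k\le a$ for all $k$ and $\|a\|_q\lesssim\|x\|_q$. Rounding up its spectrum, we may assume $a=\sum_{j\in\Z}2^je_j$ with orthogonal projections $e_j$. For $|\theta|\le1$, the element $y_\theta=x_k+\theta d_k$ satisfies $0\le y_\theta\le a$. Now $u^q$ is a positive multiple of $\int_0^\infty f_t(u)t^{q-2}dt$, where $f_t(u)=u-t\log(1+u/t)$, and
$$\frac{d^2}{d\theta^2}\tau f_t(y_\theta)=t\,\tau\big(d_k(t+y_\theta)^{-1}d_k(t+y_\theta)^{-1}\big)\ge t\,\tau\big(d_k(t+a)^{-1}d_k(t+a)^{-1}\big).$$
Integrating in $t$ and summing \eqref{convex} over $k$, we get
$$\sum_{i,j,k}2^{(q-2)\max(i,j)}\|e_id_ke_j\|_2^2\lesssim\|x\|_q^q.$$
Therefore $\sum_{i\le j}e_id_ke_j=h_ka^{1-q/2}$ with $\|h\|_{\Col_2}^2\lesssim\|x\|_q^q$. By H\"older's inequality, this sequence has norm $\lesssim\|x\|_q$ in $\Col_q$. In the same way, $(\sum_{i>j}e_id_ke_j)_k$ has norm $\lesssim\|x\|_q$ in $\Row_q$. The two parts add up to $d_k$, since $-a\le d_k\le a$. \fin

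The next lemma is the usual summation step of Marcinkiewicz interpolation. It holds in any semifinite algebra, and so applies to rows, columns and matrices.

\begin{lemma}\label{sum}
Let $1\le q_0<q<q_1<\infty$. If $\|z_i\|_{q_\nu}\le\mu_i^{1/q_\nu}$ for $\nu=0,1$ and $i\in\Z$, then
$$\Big\|\sum\nolimits_i2^{ip/q}z_i\Big\|_q\lesssim\Big(\sum\nolimits_i2^{ip}\mu_i\Big)^{\frac1q},$$
and the series converges unconditionally when the right hand side is finite.
\end{lemma}

\dem Let $z$ be a finite sum of these terms and put $m_i=2^{ip}\mu_i$. Splitting the sum at $i=j$ and applying Chebyshev's inequality to each part gives
$$2^{jp}\tau\big(\chi_{(2^{1+jp/q},\infty)}(|z|)\big)\le\Big(\sum_{i\le j}2^{-\delta(j-i)}m_i^{1/q_1}\Big)^{q_1}+\Big(\sum_{i>j}2^{-\delta(i-j)}m_i^{1/q_0}\Big)^{q_0}.$$
Sum over $j$ and use Young's inequality. \fin

A \emph{block of size $\mu$} is a sequence $u=(u_k)_{k\in\Z}$ in $\M$ such that $\sum_ku_k^*u_k$ is dominated by a projection of trace $\mu<\infty$. It is \emph{balanced} if in addition $\sum_ku_ku_k^*\le\1$. Every block satisfies $\|u\|_{\Col_q}\le\mu^{1/q}$ for $q\ge1$. A balanced block also satisfies $\|u\|_{\Row_q}\le\mu^{1/q}$ for $q\ge2$. We obtain balanced blocks from an optimal row/column decomposition, a device used in \cite{Ca,PR}.

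\begin{lemma}\label{blocks}
The following decompositions hold.
\begin{itemize}
\item[i)] Every $c\in\Col_p$ is a sum $\sum_{i\in\Z}2^iu^i$, where the $u^i$ are blocks of sizes $\mu_i$ and $\sum_i2^{ip}\mu_i\lesssim\|c\|_{\Col_p}^p$.
\item[ii)] Every $c\in\Row_p+\Col_p$ has the form $c_k=\sum_{i\in\Z}2^i\big(u_k^i+(\widetilde u_k^i)^*\big)$, where $u^i,\widetilde u^i$ are balanced blocks of sizes $\mu_i,\widetilde\mu_i$ and $\sum_i2^{ip}(\mu_i+\widetilde\mu_i)\lesssim\|c\|_{\Row_p+\Col_p}^p$.
\end{itemize}
\end{lemma}

\dem For i), take $u_k^i=2^{-i}c_k\chi_{(2^{i-1},2^i]}(b)$ with $b^2=\sum_kc_k^*c_k$.

For ii), reflexivity provides a decomposition $c=g+h$ minimizing $\|g\|_{\Col_p}^p+\|h\|_{\Row_p}^p$. Let $b=(\sum_kg_k^*g_k)^{1/2}$ and $a=(\sum_kh_kh_k^*)^{1/2}$, with polar decompositions $g_k=v_kb$ and $h_k=av_k'$. Perturb $(g_k,h_k)$ to $(g_k+\varepsilon z,h_k-\varepsilon z)$ for one $k$ and differentiate at $\varepsilon=0$. This gives $v_kb^{p-1}=a^{p-1}v_k'$. Calling this element $y_k$, we have
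$$c_k=y_kb^{2-p}+a^{2-p}y_k,\qquad\sum\nolimits_ky_k^*y_k=b^{2p-2},\qquad\sum\nolimits_ky_ky_k^*=a^{2p-2}.$$
Let $e_j=\chi_{[0,2^j]}(a)$ and $f_j=\chi_{[0,2^j]}(b)$. These identities show that $(e_jc_kf_j)_k$ has norm at most $2^{j+1}$ in both $\Row_\infty$ and $\Col_\infty$. In $L_p$, $e_jc_kf_j$ tends to $c_k$ as $j\to\infty$ and to $0$ as $j\to-\infty$. Moreover,
$$e_jc_kf_j-e_{j-1}c_kf_{j-1}=e_jc_k(f_j-f_{j-1})+(e_j-e_{j-1})c_kf_{j-1}.$$
Write the two terms on the right as $2^{j+1}u_k^{j+1}$ and $2^{j+1}(\widetilde u_k^{j+1})^*$. This defines balanced blocks of sizes $\tau(f_j-f_{j-1})$ and $\tau(e_j-e_{j-1})$, and the sum in the statement is $\lesssim\|a\|_p^p+\|b\|_p^p$. \fin

\subsection{Algebraic atoms}

Let $w\in\{2,2p\}$ and define $2<s<\infty$ by $1/p=1/w+1/s$. A \emph{$w$-atom} is a sequence of the form
$$g_k=\sum_{j\in J}\alpha_{kj}R_{n(j)}(\beta_j)\qquad(k\in\Z),$$
where $J$ is countable, $n:J\to\Z$, $\alpha_{kj}=0$ unless $n(j)\le k$, and
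$$\Big\|\sum_{k,j}\alpha_{kj}\otimes e_{k,j}\Big\|_w\le1,\qquad\big\|(\alpha_{kj})_{k,j}\big\|_{\Row_w}\le1,\qquad\|\beta\|_{\Col_s}\le1.$$
The factors $R_{n(j)}(\beta_j)$ replace the adapted columns in \cite{HJP1,HJP2}. As in those papers, $w=2$ leads to weak type estimates and $w>2$ to strong ones.

\begin{lemma}\label{davis}
Let $c=\sum_i2^iu^i$, where the $u^i$ are blocks of sizes $\mu_i$ and $\sum_i2^{ip}\mu_i=\kappa^p$. Let $w=2$, or let $w=2p$ and assume that the blocks are balanced. For $0<\varepsilon<1$, we can write $R_kc_k=\lambda g_k+z_k$ with a $w$-atom $g$ and
$$0\le\lambda\lesssim\varepsilon^{-\frac12}\kappa,\qquad\|z\|_{\Col_p}\lesssim\varepsilon^\delta\kappa.$$
\end{lemma}

\dem Consider first a single block $u$ of size $\mu$. Put
$$v_k=R_ku_k,\qquad W_k=\sum_{n\le k}v_n^*v_n,\qquad z_k=\varepsilon v_k(\varepsilon+W_k)^{-1}.$$
Let $\alpha_{kn}=\varepsilon^{-1}z_kv_n^*$ for $n\le k$ and $\alpha_{kn}=0$ otherwise. Since $\varepsilon v_k=z_k(\varepsilon+W_k)$, we have
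\begin{equation}\label{key}
R_ku_k=z_k+\sum_{n\le k}\alpha_{kn}R_n(u_n).
\end{equation}
By Lemma \ref{stein}ii and iii, $\|z\|_{\Col_q}\lesssim\|v\|_{\Col_q}\lesssim\mu^{1/q}$ for all $1<q<\infty$, uniformly in $\varepsilon$. Next, if $\varepsilon\le X\le Y$ then
$$X^{-1}-Y^{-1}-Y^{-1}(Y-X)Y^{-1}=\big|X^{-\frac12}-X^{\frac12}Y^{-1}\big|^2\ge0.$$
Take $X=\varepsilon+W_{k-1}$ and $Y=\varepsilon+W_k$, and sum over $k$. This gives $\sum_kz_k^*z_k\le\varepsilon$. H\"older's inequality between $\Col_{(1+q)/2}$ and $\Col_\infty$ now yields
\begin{equation}\label{small}
\|z\|_{\Col_q}\lesssim\varepsilon^{\frac{q-1}{4q}}\mu^{\frac1q}\qquad(1<q<\infty).
\end{equation}
The matrix $(\alpha_{kn})$ is the triangular part of $\varepsilon^{-1}zv^*$. In addition,
$$\sum\nolimits_n\alpha_{kn}\alpha_{kn}^*=v_kW_k(\varepsilon+W_k)^{-2}v_k^*\le\varepsilon^{-1}v_kv_k^*.$$
Therefore
\begin{equation}\label{alpha}
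\Big\|\sum_{k,n}\alpha_{kn}\otimes e_{k,n}\Big\|_q+\big\|(\alpha_{kn})_{k,n}\big\|_{\Row_q}\lesssim\varepsilon^{-\frac12}\|v\|_{\Row_q\cap\Col_q}\lesssim\varepsilon^{-\frac12}\mu^{\frac1q}
\end{equation}
for $q=2$, and for all $2\le q<\infty$ if $u$ is balanced.

Apply this to each $u^i$, with resulting elements $z^i$ and $\alpha^i$. By \eqref{small} and Lemma \ref{sum}, the sum $\sum_i2^iz^i$ has norm $\lesssim\varepsilon^\delta\kappa$ in $\Col_p$. For $j=(i,n)\in\Z^2$, set
$$n(j)=n,\qquad\alpha_{kj}=2^{ip/w}\alpha_{kn}^i,\qquad\beta_j=2^{ip/s}u_n^i.$$
Lemma \ref{sum} gives $\|\beta\|_{\Col_s}\lesssim\kappa^{p/s}$. The two norms of $(\alpha_{kj})$ in the definition of an atom are $\lesssim\varepsilon^{-1/2}\kappa^{p/w}$. This follows from \eqref{alpha} by orthogonality if $w=2$, and by Lemma \ref{sum} with $(q_0,q_1)=(2,4)$ if $w=2p$. Since $p/w+p/s=1$, it remains to multiply \eqref{key} by $2^i$, sum over $i$ and normalize. \fin

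From now on, write $X_2=\Lambda_{p,\infty}(\ell_\infty^c)$ and $X_{2p}=L_p(\ell_\infty^c)$.

\begin{lemma}\label{atommax}
If $g$ is a $w$-atom, then $y=\sum_k\Delta_kg_k$ converges in $L_p$ and
$$\|y\|_{\H_p^c}+\big\|(R_ny)_{n\in\Z}\big\|_{X_w}\lesssim1.$$
\end{lemma}

\dem Let the resolvent act entrywise on $\N=\M\bar\otimes\mathcal B(\ell_2)$. Regard $\alpha_k=(\alpha_{kj})_j$ as a row and $b=(R_{n(j)}\beta_j)_j$ as a column. Then $g_k=\alpha_kb$ and $\|b\|_s\lesssim1$. The hypotheses on $\alpha$ say that $(\alpha_k)_k$ is in the unit ball of both $\Row_w$ and $\Col_w$ over $\N$. In particular, $\|g\|_{\Col_p}\lesssim1$. By \eqref{almost}, it suffices to prove that the series converges, that $\|y\|_p\lesssim1$, and that the partial sums $\sum_{k<n}\Delta_kg_k$ have quasi-norm $\lesssim1$ in $X_w$.

\vskip3pt
\noindent\emph{Step 1. Rows times a column.} Call a sequence of rows $(\rho_n)$ \emph{admissible} if its quasi-norm over $\N$ is $\lesssim1$, in $L_w(\ell_\infty^c)$ when $w>2$ and in $\Lambda_{2,\infty}(\ell_\infty^c)$ when $w=2$. If $(\rho_n)$ is admissible and $\eta$ is a column with $\|\eta\|_s\lesssim1$, then
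\begin{equation}\label{holder}
\|(\rho_n\eta)_n\|_{X_w}\lesssim1.
\end{equation}
We recall the argument from \cite{HJP1}. If $w>2$, then $|\rho_n|^2\le Z$ with $\|Z\|_{w/2}\lesssim1$, so that $|\rho_n\eta|^2\le\eta^*Z\eta$, and H\"older's inequality applies. If $w=2$ and $\lambda>0$, choose a projection $f\in\N$ whose complement has trace $\lesssim\lambda^{-p}$ and such that $\|\rho_nf\|_\infty\le\lambda^{p/2}$. Let $e\in\M$ be the infimum of $\chi_{[0,\lambda^{p/s}]}(|\eta|)$ and the kernel projection of $(\1-f)\eta$. Then $\tau(\1-e)\lesssim\lambda^{-p}$, and $\rho_n\eta e=\rho_nf\eta e$ has norm at most $\lambda$.

\vskip3pt
\noindent\emph{Step 2. The main term.} Decompose
$$\Delta_kg_k=\Delta_k(\alpha_k)b+E_k^1-E_k^0,\qquad E_k^\nu=R_{k+\nu}(\alpha_kb)-R_{k+\nu}(\alpha_k)b.$$
By Lemma \ref{LP} in $\N$, the series $\rho=\sum_k\Delta_k\alpha_k$ converges and $\|\rho\|_w\lesssim1$. Since $|R_n\rho|^2\le R_n|\rho|^2$, the maximal inequalities for $R_n$ in $L_{w/2}(\N)$ show that $(R_n\rho)$ is admissible. By \eqref{almost} in $\N$, so is $(\sum_{k<n}\Delta_k\alpha_k)_n$. By \eqref{holder}, the series $\sum_k\Delta_k(\alpha_k)b$ has all the required properties.

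\vskip3pt
\noindent\emph{Step 3. The module defects.} Set
$$\Gamma_k(v)=R_k(v^*v)-R_k(v)^*v-v^*R_k(v)+v^*v.$$
For $u,v\in\M$ we have
\begin{equation}\label{gram}
\begin{pmatrix}R_k(uu^*)&R_k(uv)-R_k(u)v\\ \big(R_k(uv)-R_k(u)v\big)^*&\Gamma_k(v)\end{pmatrix}\ge0.
\end{equation}
Indeed, if $R_k=V^*\pi(\cdot)V$ is a Stinespring representation, this matrix dominates the Gram matrix of $\pi(u^*)V$ and $\pi(v)V-Vv$, because $V^*V\le\1$. By density, \eqref{gram} holds for $u\in L_w$ and $v\in L_s$. Apply it to $R_{k+\nu}$ and $(u,v)=(\alpha_{kj},b_j)$, and sum over those $j$ with $n(j)\le k$. The upper right entry of a positive $2\times2$ matrix with diagonal entries $D_1,D_2$ has the form $D_1^{1/2}oD_2^{1/2}$ for a contraction $o$. Thus, for fixed $\nu$,
$$E_k^\nu=\xi_k\eta_k,\qquad\xi_k\xi_k^*\le R_{k+\nu}(\alpha_k\alpha_k^*),\qquad\eta_k^*\eta_k=\sum_{n(j)\le k}\Gamma_{k+\nu}(b_j).$$
We get $\|\xi\|_{\Row_w}\lesssim1$, by taking traces if $w=2$ and from \eqref{dualmax} if $w>2$. To estimate $\eta$, we claim that for $m\ge0$
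\begin{equation}\label{gamma}
\Big\|\sum\nolimits_j\Gamma_{n(j)+m}\big(R_{n(j)}\beta_j\big)\Big\|_{\frac s2}\lesssim2^{-\delta m}\|\beta\|_{\Col_s}^2.
\end{equation}
With $2$ in place of $s$ this holds for $\delta=1$, since $\tau\Gamma_k(v)\le2\|v\|_2\|Q_kv\|_2$ and $\|Q_{n+m}R_n\|_{2\to2}\le2^{1-m}$. With $2s$ in place of $s$ it holds without decay. This follows from $\Gamma_k(v)\le2R_k|v|^2+2|v|^2$, together with \eqref{dualmax} and Lemma \ref{stein}ii. By polarization, both bounds hold for the associated sesquilinear map, and bilinear complex interpolation gives \eqref{gamma}. Summing over $m$ we obtain $\|\eta\|_{\Col_s}\lesssim1$.

Consequently $\sum_kE_k^\nu=\xi\eta$ converges in $L_p$ with norm $\lesssim1$. Its partial sums are $\xi P_n\eta$, where $P_n$ is the projection onto the coordinates $k<n$. The rows $\xi P_n$ are admissible, since $|\xi P_n|^2=P_n|\xi|^2P_n$. Another application of \eqref{holder} ends the proof. \fin

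\begin{theorem}\label{main}
Every resolvent has the following properties.
\begin{itemize}
\item[i)] If $x\in\H_p^c$, then $\|(R_nx)_n\|_{\Lambda_{p,\infty}(\ell_\infty^c)}\lesssim\|x\|_{\H_p^c}$.
\item[ii)] Every $x\in L_p$ splits as $x=x_r+x_c$, where both $y=x_c$ and $y=x_r^*$ satisfy
$$\|y\|_{\H_p^c}+\|(R_ny)_n\|_{L_p(\ell_\infty^c)}\lesssim\|x\|_p.$$
\end{itemize}
\end{theorem}

\dem We start with ii). Let $w=2p$ and $\sigma(x)=\|(\Delta_kx)_k\|_{\Row_p+\Col_p}$, so that $\sigma(x)\lesssim\|x\|_p$ by Lemma \ref{LP}. Apply Lemma \ref{blocks}ii to $c_k=G_k\Delta_kx$, and Lemma \ref{davis} to each of the two resulting sums of blocks. We get
$$R_kc_k=\lambda g_k+\widetilde\lambda\,\widetilde g_k^{\,*}+z_k+\widetilde z_k^{\,*},$$
where $g,\widetilde g$ are $w$-atoms, $\lambda+\widetilde\lambda\lesssim\varepsilon^{-1/2}\sigma(x)$ and $\|z\|_{\Col_p}+\|\widetilde z\|_{\Col_p}\lesssim\varepsilon^\delta\sigma(x)$. Put
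$$y_0=\lambda\sum\nolimits_k\Delta_kg_k,\qquad\widetilde y_0=\widetilde\lambda\sum\nolimits_k\Delta_k\widetilde g_k,\qquad x_1=x-y_0-\widetilde y_0^{\,*}.$$
By Lemma \ref{atommax}, $x_1\in L_p$. By \eqref{calderon}, $\Delta_nx_1=\sum_k\Delta_n\Delta_k(z_k+\widetilde z_k^{\,*})$, so \eqref{almost} gives $\sigma(x_1)\lesssim\varepsilon^\delta\sigma(x)$. Fix $\varepsilon$, depending only on $p$, so that $\sigma(x_1)\le\frac12\sigma(x)$.

Iterating, we obtain $x_{l+1}=x_l-y_l-\widetilde y_l^{\,*}$ with $\sigma(x_l)\le2^{-l}\sigma(x)$. By Lemma \ref{atommax},
$$\|y_l\|_{\H_p^c}+\|(R_ny_l)_n\|_{X_w}\lesssim2^{-l}\sigma(x),$$
and likewise for $\widetilde y_l$. Hence $x_l$ converges in $L_p$ to some $x_\infty$ with $\|x_\infty\|_p\lesssim\|x\|_p+\sigma(x)$ and $\Delta_nx_\infty=0$ for all $n$. In particular, the sequence $(R_nx_\infty)_n$ is constant. By \eqref{geom}, the elements $x_c=x_\infty+\sum_ly_l$ and $x_r=\sum_l\widetilde y_l^{\,*}$ are as required.

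For i), run the same iteration with $w=2$, $\sigma(x)=\|(\Delta_kx)_k\|_{\Col_p}$ and Lemma \ref{blocks}i. The terms with a tilde are then absent, and $x=x_\infty+\sum_ly_l$. \fin

\subsection{Proof of Theorem Ai and Aii}

Let $(S_t)_{t>0}$ be a strongly continuous family of operators on $L_p$ and let $L>1$. For $l\ge1$, divide $[L^{-n},L^{1-n}]$ into $2^l$ equal intervals $[t_i,t_{i+1}]$ and set $D_{n,i}^l=S_{t_{i+1}}-S_{t_i}$ for $0\le i<2^l$. For $l=0$, set $D_{n,0}^0=S_{L^{-n}}-R_n$.

\begin{lemma}\label{transfer}
Assume that $S_t(x-x^\circ)=R_{-\infty}x$ for all $x\in L_p$ and $t>0$, and that
\begin{equation}\label{chain}
\big\|(D_{n,i}^l\Delta_{n+m}c_n)_{n,i}\big\|_{\Col_p}\lesssim2^{-\delta(l+|m|)}\|c\|_{\Col_p}\qquad(l\ge0,\ m\in\Z).
\end{equation}
Then Theorem \ref{main} holds with $(S_t)_{t>0}$ in place of $(R_n)$, for the same $x_r$ and $x_c$. Moreover, if $x\in\H_p^c$, then $S_tx$ converges almost uniformly to $R_{-\infty}x$ as $t\to\infty$ and to $R_{+\infty}x$ as $t\to0$.
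\end{lemma}

\dem Let $x\in\H_p^c$. By \eqref{calderon}, $x^\circ=\sum_k\Delta_kc_k$ with $\|c\|_{\Col_p}\lesssim\|x\|_{\H_p^c}$. Since $D_{n,i}^l$ vanishes on $x-x^\circ$, summing \eqref{chain} over $m$ gives
$$\big\|(D_{n,i}^lx)_{n,i}\big\|_{\Col_p}\lesssim2^{-\delta l}\|x\|_{\H_p^c}.$$
Define $n(t)$ by $L^{-n(t)}\le t<L^{1-n(t)}$. By binary expansion, $S_tx-R_{n(t)}x$ is a series containing at most one term $D_{n(t),i}^lx$ for each $l$. Thus \eqref{geom} yields
\begin{equation}\label{difference}
\big\|(S_tx-R_{n(t)}x)_{t>0}\big\|_{L_p(\ell_\infty^c)}\lesssim\|x\|_{\H_p^c},
\end{equation}
which proves the first assertion.

For each $l$, the tails of $(D_{n,i}^lx)_{n,i}$ tend to $0$ in $\Col_p$. Using \eqref{geom} with $\delta/2$, we see that the quasi-norm in \eqref{difference}, restricted to $|n(t)|\ge N$, tends to $0$ as $N\to\infty$. Next, write $x^\circ=x'+x''$ with $x'=\sum_{|k|\le K}\Delta_kc_k$. By \eqref{almost}, $\|x''\|_{\H_p^c}\to0$ as $K\to\infty$. For fixed $K$, \eqref{res} gives $\|R_nx'\|_p=O(2^n)$ and $\|Q_nx'\|_p=O(2^{-n})$. We also have
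$$R_nx-R_{-\infty}x=R_nx'+R_nx'',\qquad R_nx-R_{+\infty}x=-Q_nx'+R_nx''-x''.$$
Apply Theorem \ref{main}i to $x''$ and combine these facts. It follows that
$$(S_tx-R_{-\infty}x)_{t\ge N}\qquad\mbox{and}\qquad(S_tx-R_{+\infty}x)_{t\le1/N}$$
tend to $0$ in $\Lambda_{p,\infty}(\ell_\infty^c)$. Given $\varepsilon>0$, choose $N_j$ for which these quasi-norms are less than $\varepsilon4^{-j}$, and intersect the corresponding projections at heights $2^{-j}$, $j\ge1$. The complement of the intersection has trace $O(\varepsilon^p)$, which proves the almost uniform convergence. \fin

We say that an averaging family $(M_t)$ is \emph{compatible} with a resolvent if, for some $L>1$ and all $n\in\Z$, $m\ge0$ and $t\in[L^{-n},L^{1-n}]$,
\begin{equation}\label{compatible}
\|M_tQ_{n+m}\|_{2\to2}+\|(1-M_t)R_{n-m}\|_{2\to2}\lesssim2^{-\delta m}.
\end{equation}
Letting $m\to\infty$ gives $M_tR_{+\infty}=M_t$ and $M_tR_{-\infty}=R_{-\infty}$. By \eqref{res}, $R_n$ satisfies \eqref{compatible} in place of $M_t$. Since $\Delta_k=R_kQ_{k+1}$, we deduce for the same $t$ and all $m\in\Z$ that
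\begin{equation}\label{L2decay}
M_t(x-x^\circ)=R_{-\infty}x,\qquad\|(M_t-R_n)\Delta_{n+m}\|_{2\to2}\lesssim2^{-\delta|m|}.
\end{equation}

\begin{lemma}\label{averages}
Let $(M_t)$ be an averaging family compatible with a resolvent, and assume that $(M_{L^{-n}})_n$ is $r$-maximal for $1<r\le2$. Then $S_t=M_t$ satisfies the hypotheses of Lemma \ref{transfer}.
\end{lemma}

\dem The identity $M_t-M_s=\frac{t-s}t(M_{s,t}-M_s)$ shows that $M_t$ is norm continuous. By \eqref{L2decay}, only \eqref{chain} remains to be proved. For $l\ge1$, we have
$$D_{n,i}^l=\frac{t_{i+1}-t_i}{t_{i+1}}M_{t_i,t_{i+1}}-\frac{t_{i+1}-t_i}{t_{i+1}}M_{t_i}.$$
Both terms are completely positive, and the sum of each over $i$ is dominated by $L^2M_{L^{1-n}}$. Fix $1<q<p$ close to $1$. By Lemma \ref{stein}i and ii, the operator in \eqref{chain} is bounded on $\Col_q$ uniformly in $l$ and $m$, also for $l=0$. On $\Col_2$, the same formula and \eqref{L2decay} bound its norm by a multiple of
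$$2^{\frac l2}\min\big(2^{-l},2^{-\delta|m|}\big)\le2^{-\frac l4}2^{-\frac{\delta|m|}4}.$$
Interpolation gives \eqref{chain}. \fin

\noindent\textbf{Proof of Theorem Ai and Aii.} Take $R^\lambda=\lambda(\lambda+A)^{-1}$ and $L=2$. In both discrete and continuous time, every $y$ in the $L_2$-domain of $A$ satisfies
$$\|M_tAy\|_2\le\frac2t\|y\|_2,\qquad\|y-M_ty\|_2\le t\|Ay\|_2.$$
Since $AR_k=2^kQ_k$, this gives \eqref{compatible} with $\delta=1$. The ergodic averages are $r$-maximal for all $r>1$ by \cite[Section 4]{JX}. Now apply Lemmas \ref{averages} and \ref{transfer}. \fin

\subsection{Proof of Theorem Aiii}

We apply Lemma \ref{transfer} to $S_t=T_t$ with $L=2$. Its first hypothesis holds because $R_{+\infty}=1$ and $R_{-\infty}$ projects onto the fixed points. For $\mathrm{Re}\,z>0$, define
$$\mathbf T(z)c=(T_{2^{-n}z}c_n)_n,\qquad Z_m(z)c=\big((T_{2^{-n}z}-R_n)\Delta_{n+m}c_n\big)_n.$$
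The operators $\mathbf T(z)$ are contractions on $\Col_2$. A symmetric semigroup is $r$-maximal for all $r>1$ \cite[Section 5]{JX}. By Lemma \ref{stein}i, $\mathbf T(z)$ is therefore bounded on $\Col_q$ for every $1<q<2$, uniformly in $z>0$. Fix $1<q<p$. Stein's interpolation theorem, applied to $\zeta\mapsto\mathbf T(te^{\pm i\pi\zeta/4})$ between an exponent in $(1,q)$ and $2$, shows that $\mathbf T(z)$ is uniformly bounded on $\Col_q$ in an open sector around $(0,\infty)$.

Let $\Omega$ be a compact neighborhood of $[1,2]$ in that sector. For $z\in\Omega$, $Z_m(z)$ is uniformly bounded on $\Col_q$. By the spectral theorem, its norm on $\Col_2$ is at most a multiple of
$$\sup_{\lambda>0}\ \min\big(\lambda,\lambda^{-1}\big)\min\big(2^{-m}\lambda,2^m\lambda^{-1}\big)\le2^{-|m|}.$$
Hence $Z_m(z)$ has norm $\lesssim2^{-\delta|m|}$ on $\Col_p$. For $z=1$ this is \eqref{chain} with $l=0$. By Cauchy's formula, $Z_m'(z)$ obeys the same bound for $z\in[1,2]$. So for $l\ge1$ and fixed $i$, the sequence $(D_{n,i}^l\Delta_{n+m}c_n)_n$ has norm $\lesssim2^{-l}2^{-\delta|m|}\|c\|_{\Col_p}$. By the $\frac p2$-triangle inequality, collecting the $2^l$ values of $i$ costs a factor $2^{l/p}$. Since $p>1$, \eqref{chain} follows. \fin

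\begin{remark}\label{gfunction}
\emph{For a symmetric semigroup, $\H_p^c$ contains every $x\in L_p$ whose column $g$-function, as studied in \cite{JLX}, lies in $L_p$. Indeed, $\Delta_nx=-\int_0^\infty\varphi(2^nt)\,\partial_tT_tx\,dt$ with $\varphi(t)=e^{-t}-e^{-2t}$, and $\sum_n\varphi(2^nt)=1$. The Cauchy-Schwarz inequality gives
$$\sum_{n\in\Z}|\Delta_nx|^2\le\log2\int_0^\infty|t\,\partial_tT_tx|^2\,\frac{dt}t.$$}
\end{remark}

\section{{\bf Proof of Theorem B}}

By Lemmas \ref{transfer} and \ref{averages}, Theorem Bi follows once we have a compatible resolvent and the symmetric maximal inequality along a lacunary sequence. In this section, constants may depend on $C$ and $\gamma$.

\subsection{Proof of Theorem Bi}

Define $L$ by $L^\gamma=16$ and put $\Phi_n=M_{L^{-n}}$. The idea of building an auxiliary generator from a lacunary family of averages appears in the work of Hong, Wang and Wang on Fourier multipliers \cite{HWW}.

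\begin{lemma}\label{auxiliary}
There is a resolvent with which $(M_t)$ is compatible, for this value of $L$.
\end{lemma}

\dem Let $\Psi_k=\frac12(\Phi_k+\Phi_k^\dag)$ and $A_N=\sum_{k\le N}2^k(1-\Psi_k)$. Then $A_N=2^{N+1}(1-\Psi)$ for a Dunford-Schwartz map $\Psi$, so $\lambda(\lambda+A_N)^{-1}$ is a resolvent. On $L_2$, the operators $A_N$ are positive and increase with $N$. Hence $\lambda(\lambda+A_N)^{-1}$ decreases to a strong limit $R^\lambda$. This limit is self-adjoint, completely positive, and contractive for the norms of $L_1$ and $L_\infty$. It therefore extends to a Dunford-Schwartz map, namely the adjoint of its extension to $L_1$. The resolvent equation passes to the limit.

Every Hilbert space contraction $\Phi$ satisfies
\begin{equation}\label{hilbert}
\|v-\Phi v\|^2\le2\,\mathrm{Re}\langle v-\Phi v,v\rangle\le2\|v\|\,\|v-\Phi^\dag v\|.
\end{equation}
Let $t\in[L^{-n},L^{1-n}]$ and $k\ge n$. All operator norms below are on $L_2$. By hypothesis, $\|M_t(1-\Phi_k)\|\lesssim16^{n-k}$. Applying \eqref{hilbert} to vectors in the range of $M_t^\dag$ gives $\|M_t(1-\Phi_k^\dag)\|\lesssim4^{n-k}$. Thus
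$$\|M_tA_N\|\lesssim\sum_{k<n}2^k+\sum_{k\ge n}2^k4^{n-k}\lesssim2^n$$
uniformly in $N$. Since $Q_{n+m}$ is the strong limit of $A_N(2^{n+m}+A_N)^{-1}$, we obtain $\|M_tQ_{n+m}\|\lesssim2^{-m}$.

Next, if $j\le N$ and $v=2^k(2^k+A_N)^{-1}x$, then \eqref{hilbert} gives
$$2^j\|v-\Phi_jv\|_2^2\le2\langle A_Nv,v\rangle\le2^k\|x\|_2^2.$$
Hence $\|(1-\Phi_j)R_k\|\le2^{(k-j)/2}$ for all $j,k$. Take $j=n-1-\lfloor m/2\rfloor$, so that $t\le L^{-j}$. Then
$$\|(1-M_t)R_{n-m}\|\le\|(1-M_t)\Phi_j\|+2\|(1-\Phi_j)R_{n-m}\|\lesssim2^{-\frac m4}.$$
This proves \eqref{compatible}. \fin

The second step is a bootstrapping argument in the manner of \cite{DR}.

\begin{lemma}\label{bootstrap}
The family $(\Phi_n)_{n\in\Z}$ is $r$-maximal for $1<r\le2$.
\end{lemma}

\dem Let $I$ be the set of $q\in(1,2]$ for which $c\mapsto(\Phi_nc_n)_n$ is bounded on $\Col_q$, or equivalently on $\Row_q$. Suppose that $r=2$, or that $q<r<2$ for some $q\in I$. By \eqref{L2decay} and interpolation, the map $c\mapsto((\Phi_n-R_n)\Delta_{n+m}c_n)_n$ has norm $\lesssim2^{-\delta|m|}$ on $\Col_r$ and on $\Row_r$. Let $x\in L_r^+$ and $y_n=(\Phi_n-R_n)x=(\Phi_n-R_n)x^\circ$. From \eqref{calderon} and Lemma \ref{LP}, we get
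$$\|(y_n)\|_{\Row_r+\Col_r}\lesssim\|x\|_r.$$
Let $Y=\sum_n\varepsilon_ny_n$ with independent random signs $\varepsilon_n$. The elementary half of the Khintchine inequality for $r\le2$ gives $\mathbb E\|Y\|_r\lesssim\|x\|_r$. Since the $y_n$ are self-adjoint, $y_n=\mathbb E(\varepsilon_nY)\le\mathbb E|Y|$. As $(R_n)$ is $r$-maximal, so is $(\Phi_n)$. By Lemma \ref{stein}i, it follows that $2r/(r+1)\in I$.

Taking $r=2$, we find $4/3\in I$. Letting $r$ decrease to $q_*=\inf I$, we find $q_*\le2q_*/(q_*+1)$. Thus $q_*=1$, and the argument above applies to all $1<r\le2$. \fin

Theorem Bi now follows from Lemmas \ref{auxiliary}, \ref{bootstrap}, \ref{averages} and \ref{transfer}. Indeed, $x_c$ and $x_r^*$ belong to the column Hardy space of the auxiliary resolvent, so their averages converge almost uniformly. \fin

\subsection{Proof of Theorem Bii}

Let $(\Phi_n)$ now be the sequence in the statement. Set $U_s=\Phi_n$ for $2^{-n-1}<s\le2^{-n}$ and $M_t=\frac1t\int_0^tU_s\,ds$. If $2^{-n-1}<t\le2^{-n}$, then $M_t$ is a convex combination of the $\Phi_j$ with $j\ge n$, in which $\Phi_j$ has weight at most $2^{n-j}$. Let $s\le t$ correspond in the same way to $n'\ge n$. For $j\le(n+n')/2$, both $\Phi_jM_s-\Phi_j$ and $M_s\Phi_j-\Phi_j$ have norm $\lesssim2^{-\gamma(n'-n)/2}$ on $L_2$. The remaining $j$ have total weight $\lesssim2^{-(n'-n)/2}$. So Theorem Bi applies with exponent $\frac12\min(\gamma,1)$. Since $\Phi_n=2M_{2^{-n}}-M_{2^{-n-1}}$, its conclusions pass to $(\Phi_n)$. \fin

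\subsection{Examples}\label{examples}

All group actions below are by trace preserving automorphisms.

\vskip3pt
\noindent\textbf{Martingales.} Theorem Bii applies to $\Phi_n=\E_n$, the conditional expectations of a filtration indexed by $n\ge1$, with $\Phi_n=0$ for $n\le0$. This is the setting of \cite{HJP1}.

\vskip3pt
\noindent\textbf{Ball averages.} For a continuous action of $\mathbb R^d$, let $M_t$ be the average over the centered ball of volume $t$. Theorem Bi applies with $\gamma=1/d$.

Now let $\alpha$ be an action of an infinite finitely generated group of polynomial growth, whose word balls satisfy $|B_k|\sim k^d$. Enumerate the group as $g_0,g_1,\ldots$ by nondecreasing length and take $U_s=\alpha_{g_{\lfloor s\rfloor}}$, so that $M_{|B_k|}$ is the average over $B_k$. The annular decay property of doubling length spaces \cite{Bu} gives $|B_{k+h}\setminus B_{k-h}|\lesssim(h/k)^\delta|B_k|$ for $1\le h\le k$. Hence a left or right translation by an element of length $h$ changes the probability measure defining $M_t$ by $O((ht^{-1/d})^\delta)$ in $\ell_1$. As $M_s$ only involves elements of length $O(s^{1/d})$, Theorem Bi applies with $\gamma=\delta/d$. This is the asymmetric form, for $1<p<2$, of the ergodic theorem of Hong, Liao and Wang \cite{HLW} for these groups.

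\vskip3pt
\noindent\textbf{Amenable groups.} Every two-sided F\o lner sequence of a countable group has a subsequence $(F_k)_{k\ge1}$ such that $|gF_k\triangle F_k|+|F_kg\triangle F_k|\le2^{-k}|F_k|$ for $g\in\bigcup_{j<k}F_j$. For any action, let $\Phi_{-k}$ be the average over $F_k$ and let $\Phi_n=1$ for $n\ge0$. Then Theorem Bii applies.

\vskip3pt
\noindent\textbf{Fourier summation.} Consider a sequence of Dunford-Schwartz maps which are compact on $L_2$ and converge strongly to the identity, such as the Fej\'er means on the von Neumann algebra of a countable amenable group. By \eqref{hilbert}, the adjoints also converge strongly. So some subsequence $(\Phi_k)_{k\ge1}$ satisfies $\|\Phi_j\Phi_k-\Phi_j\|+\|\Phi_k\Phi_j-\Phi_j\|\le2^{-k}$ on $L_2$ for $j<k$. Theorem Bii applies with $\Phi_n=0$ for $n\le0$, and complements the bilateral convergence theorems of \cite{HWW}.

\subsection{Optimality}\label{optimal}

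We finish with two counterexamples, valid for every $1<p<2$.

\vskip3pt
\noindent\textbf{Positivity is not enough.} By \cite{HR}, there are a Dunford-Schwartz map $T$ and $x\in L_p(\M)$ whose Ces\`aro means $M_Nx$ do not converge almost uniformly. On $\M\oplus\M^{\mathrm{op}}$, define $\widetilde T(y,z)=(Tv,Tv)$ with $v=\frac12(y+z)$. This map is positive and contractive on $L_1$ and $L_\infty$. Its Ces\`aro means are
$$\widetilde M_N(y,z)=(M_Nv,M_Nv)+\tfrac1N(y-v,z-v).$$
If they converge almost uniformly, the first coordinate shows that $M_Nv$ does too. If their adjoints converge almost uniformly, the second coordinate gives the same conclusion. A splitting of $(x,x)$ into one element of each kind would thus make $M_Nx$ converge almost uniformly. So Theorem Aii fails for $\widetilde T$.

\vskip3pt
\noindent\textbf{Two parameters.} Let $\E_n$ be the conditional expectation on the $2N\times2N$ matrices, with the usual trace, which keeps the diagonal and the upper left $n\times n$ corner. By two applications of Doob's inequality, $(\E_m\otimes\E_n)_{m,n}$ is $r$-maximal for all $r>1$, uniformly in $N$. We claim that the constant in its row/column splitting is at least $\frac14N^{1/2-p/4}$. Thus the splitting is not a formal consequence of the symmetric maximal inequalities.

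Let $\zeta$ and $\zeta'$ be the normalized indicator vectors of the first and last $N$ coordinates. Suppose that $(\E_n\otimes id)y=v_nb$ for all $n$, with contractions $v_n$ and $\|b\|_p\le K$. Given unit vectors $\eta,\eta'$, consider the row vector $\omega=(\zeta\otimes\eta)^*y(\1\otimes\eta')$ and let $b'=b(\1\otimes\eta')$. For $n\ge N$, the truncation of $\omega$ to its first $n$ coordinates is $(\zeta\otimes\eta)^*v_nb'$. Take consecutive differences and stack them as rows. We obtain a matrix $Zb'$ with $\|Z\|_2\le2\sqrt N$, whose singular values are $|\omega_n|$ for $N<n\le2N$. By H\"older's inequality,
$$\big\|(\omega_n)_{n>N}\big\|_{\ell_q}\le2K\sqrt N\qquad\mbox{for }\ \frac1q=\frac12+\frac1p.$$
Together with $\|\omega\|_{\ell_2}\le K$, this gives $\sum_{n>N}|\omega_n|\le2KN^{p/4}$. Therefore
$$\big|(\zeta\otimes\eta)^*y(\zeta'\otimes\eta')\big|\le2KN^{\frac p4-\frac12}.$$
Now let $x=\zeta\zeta'^*\otimes\zeta'\zeta^*$, so that $\|x\|_p=1$. Suppose that $x=x_r+x_c$ with both maximal quasi-norms less than $K$. Apply the last estimate to $x_c$, and its analog for the second tensor factor to $x_r^*$. We obtain
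$$1=(\zeta\otimes\zeta')^*(x_r+x_c)(\zeta'\otimes\zeta)\le4KN^{\frac p4-\frac12},$$
which proves the claim.

\begin{thebibliography}{99}

\bibitem{Bu} S. M. Buckley, Is the maximal function of a Lipschitz function continuous? Ann. Acad. Sci. Fenn. Math. \textbf{24} (1999), 519--528.

\bibitem{Ca} L. Cadilhac, Noncommutative Khintchine inequalities in interpolation spaces of $L_p$-spaces. Adv. Math. \textbf{352} (2019), 265--296.

\bibitem{CR} L. Cadilhac and \'E. Ricard, Revisiting the Marcinkiewicz theorem for non commutative maximal functions. arXiv:2210.17201.

\bibitem{Cu} I. Cuculescu, Martingales on von Neumann algebras. J. Multivariate Anal. \textbf{1} (1971), 17--27.

\bibitem{DJ} A. Defant and M. Junge, Maximal theorems of Menchoff-Rademacher type in non-commutative $L_q$-spaces. J. Funct. Anal. \textbf{206} (2004), 322--355.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, Maximal and singular integral operators via Fourier transform estimates. Invent. Math. \textbf{84} (1986), 541--561.

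\bibitem{HJP1} G. Hong, M. Junge and J. Parcet, Algebraic Davis decomposition and asymmetric Doob inequalities. Comm. Math. Phys. \textbf{346} (2016), 995--1019.

\bibitem{HJP2} G. Hong, M. Junge and J. Parcet, Asymmetric Doob inequalities in continuous time. arXiv:1611.01352.

\bibitem{HLRW} G. Hong, W. Li, \'E. Ricard and L. Wang, Noncommutative maximal inequalities for polynomial ergodic averages. arXiv:2610.06455.

\bibitem{HLW} G. Hong, B. Liao and S. Wang, Noncommutative maximal ergodic inequalities associated with doubling conditions. Duke Math. J. \textbf{170} (2021), 205--246.

\bibitem{HR} G. Hong and \'E. Ricard, Failure of almost uniform convergence for noncommutative martingales. arXiv:2402.08560.

\bibitem{HWW} G. Hong, S. Wang and X. Wang, Pointwise convergence of noncommutative Fourier series. Mem. Amer. Math. Soc., 2024.

\bibitem{Ju} M. Junge, Doob's inequality for non-commutative martingales. J. Reine Angew. Math. \textbf{549} (2002), 149--190.

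\bibitem{JLX} M. Junge, C. Le Merdy and Q. Xu, $H^\infty$ functional calculus and square functions on noncommutative $L^p$-spaces. Ast\'erisque \textbf{305}, 2006.

\bibitem{JX} M. Junge and Q. Xu, Noncommutative maximal ergodic theorems. J. Amer. Math. Soc. \textbf{20} (2007), 385--439.

\bibitem{PR} G. Pisier and \'E. Ricard, The non-commutative Khintchine inequalities for $0<p<1$. J. Inst. Math. Jussieu \textbf{16} (2017), 1103--1123.

\bibitem{PX} G. Pisier and Q. Xu, Non-commutative $L^p$-spaces. Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003, 1459--1517.

\bibitem{RX} \'E. Ricard and Q. Xu, A noncommutative martingale convexity inequality. Ann. Probab. \textbf{44} (2016), 867--882.

\bibitem{St} E. M. Stein, Topics in Harmonic Analysis Related to the Littlewood-Paley Theory. Ann. of Math. Studies \textbf{63}, Princeton Univ. Press, 1970.

\bibitem{Ye} F. J. Yeadon, Ergodic theorems for semifinite von Neumann algebras I. J. London Math. Soc. \textbf{16} (1977), 326--332.

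\bibitem{Yo} K. Yosida, Functional Analysis. Sixth edition, Springer, 1980.

\end{thebibliography}

\end{document}
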